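\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem-abs}{Theorem \ref{main}}
\newtheorem{thm-lit}{Theorem}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{fact}[defn]{Fact}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{claim}[defn]{Claim}
\newtheorem{obs}[defn]{Observation}
\newtheorem{ntn}[defn]{Notation}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}
\newtheorem{hyp}[defn]{Hypothesis}

\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cat}{{}^\smallfrown}

\title[Forest-free graphs of bounded VC-dimension]{Coloring bounds for forest-free graphs of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

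\begin{document}

\begin{abstract}
Let $G$ be a finite graph with no induced copy of a fixed forest. The polynomial Gy\'arf\'as--Sumner conjecture predicts that $\chi(G)$ is bounded by a power of the clique number. For graphs of bounded VC-dimension, we prove this for every forest, up to an arbitrarily small power of the number of vertices:

\begin{theorem-abs}
For every forest $F$ and $d \geq 1$ there is $C = C(F,d)$ such that the following holds. Let $0 < \epsilon \leq \frac12$ and $\kappa = \frac{C}{\epsilon}\log\frac{1}{\epsilon}$. If $G$ is an $F$-free graph of VC-dimension at most $d$, with $n$ vertices, maximum degree $\Delta \geq 1$ and clique number $\omega$, then:
\begin{enumerate}
\item $G$ has an independent set of size at least $n/(\omega^{\kappa}\Delta^{\epsilon})$
\item $\chi(G) \leq \omega^{\kappa} n^{\epsilon}$.
\end{enumerate}
\end{theorem-abs}

In particular such a graph has a clique of size $n^{\delta}$ or an independent set of size $n^{1-\epsilon}$, where $\delta = \delta(F,d,\epsilon) > 0$, and forests are the only excluded graphs for which this is true. The proof assigns to each set of vertices a rank of size $O(\log \omega)$, and then removes the leaves of a tree one at a time, charging all losses to the rank or to the maximum degree. We do not know how to remove the factor $n^\epsilon$.
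\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the chromatic number of graphs which omit a forest, when the clique number may be as large as a power of the number of vertices. A graph is \emph{$F$-free} if no induced subgraph is isomorphic to $F$. Gy\'arf\'as \cite{gy} and Sumner \cite{su} conjectured that for each forest $F$, the chromatic number $\chi$ of an $F$-free graph is bounded in terms of its clique number $\omega$. The polynomial form of the conjecture is the following; see \cite{sss2}, and the survey \cite{ss} for background.

\begin{conj} \label{pgs}
For every forest $F$ there is $C$ such that $\chi(G) \leq \omega(G)^C$ for all $F$-free graphs $G$.
\end{conj}

For particular forests there has been much recent progress: the conjecture holds for the five-vertex path \cite{ng} and the seven-vertex path \cite{p7}, and there is a quasi-polynomial bound for every path \cite{zhz}. For arbitrary forests it has been proved in restricted classes, notably for graphs of bounded boxicity by Davies and Yuditsky \cite{dy}, and for certain set-defined classes in \cite{abhsz}. These classes have bounded VC-dimension, Definition \ref{vc} below.

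Two general theorems give evidence for Conjecture \ref{pgs}. The first improves the bound $n^{o(1)}$ of Nguyen, Scott and Seymour \cite{nss-trees}.

\begin{thm-lit} \emph{(Bierbaumer and Buci\'c \cite{bb})} \label{t-bb}
If $T$ is a tree and $G$ is a $T$-free graph with $n \geq 2$ vertices and clique number at most $k$, then $\chi(G) \leq C_{T,k} (\log n)^{14k}$.
\end{thm-lit}

The second establishes the Erd\H{o}s--Hajnal property, which any polynomial bound on $\chi$ would imply. The optimal order of the exponent was found by Hanneke and Shaeiri \cite{hs}, improving on \cite{swz}.

\begin{thm-lit} \emph{(Nguyen, Scott and Seymour \cite{nss-vc})} \label{t-eh}
For every $d$ there is $c>0$ such that each $n$-vertex graph of VC-dimension at most $d$ has a clique or an independent set of size at least $n^c$.
\end{thm-lit}

The bound of Theorem \ref{t-bb} exceeds $n$ well before the clique number reaches $\log n$. Theorem \ref{t-eh} permits cliques of polynomial size, but returns an independent set whose size is only a small power of $n$. Conjecture \ref{pgs} predicts that one can have the advantages of both:

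\begin{qst} \label{q}
Fix a forest $F$, an integer $d$ and $\epsilon > 0$. Is there $\delta > 0$ such that every $n$-vertex $F$-free graph of VC-dimension at most $d$ has a clique of size $n^\delta$ or an independent set of size $n^{1-\epsilon}$?
\end{qst}

We show that there is. In fact Theorem \ref{main} gives $\chi \leq \omega^{\kappa} n^{\epsilon}$ with $\kappa = \kappa(F,d,\epsilon)$, so Conjecture \ref{pgs} holds in bounded VC-dimension up to a factor $n^\epsilon$. This falls short of the conjecture itself for these classes. Also, for fixed $\omega$ Theorem \ref{t-bb} is stronger than our bound on $\chi$. What is new is the polynomial dependence on $\omega$, for all forests and all $d$.

The difficulty is that a factor of $\omega$ may be lost only boundedly often, while an induction which halves the clique number has $\log \omega$ rounds. So each round must cost a constant on average. We keep the account by means of a rank, defined on sets of vertices. One may think of Shelah's $2$-rank, which drops on one side whenever a set is split, and which underlies the extraction of nearly indivisible sets from stable graphs in \cite{ms}. That rank is unbounded in our setting. Ours drops on a large part of one side of any nearly complete pair.

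The paper is arranged as follows.
Section \ref{s:pre} fixes notation and recalls two facts about VC-dimension.
Section \ref{s:rank} constructs the rank and proves its main property, Claim \ref{crucial}. That section adapts the method of \cite{hs}, from which we take the idea of measuring a set by weighted shattering, and the idea of joining two cliques after discarding the vertices of one which split the other.
Section \ref{s:pendant} shows that unless half the vertices are already independent in a suitable sense, a large set can be partitioned into pieces of lower rank, each with a private neighbor. Trading a small loss of vertices against a large drop in degree, as we do there, is also the approach of \cite{nss-trees}.
The excluded forest enters only in Section \ref{s:main}. Private neighbors allow us to delete a leaf of the tree when considering edges between the pieces. Claim \ref{core} uses this to remove those edges, at a cost proportional to the drop in rank. Theorem \ref{main} follows, and Corollary \ref{char} answers Question \ref{q}.

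\section{Preliminaries}
\label{s:pre}

\begin{ntn} \emph{(Graphs)}
Graphs are finite and simple. We write $V$ for the vertex set of $G$, $N(v)$ for the set of neighbors of $v$ \emph{(}so $v \notin N(v)$\emph{)}, and $\alpha(G)$ for the largest size of an independent set. Logarithms are to base $2$, and $\one_S$ is the indicator function of $S$.
\end{ntn}

\begin{defn} \label{vc} \emph{(Types, shattering, splitting)}
Let $B, S, Z \subseteq V$.
\begin{enumerate}
\item The \emph{type} of a vertex $v$ over $S$ is $N(v) \cap S$. The \emph{$S$-classes} of $B$ are the classes of the relation ``has the same type over $S$'' on $B$.
\item $B$ \emph{shatters} $Z$ if every subset of $Z$ is the type over $Z$ of some $v \in B$. The \emph{VC-dimension} of $G$ is the largest size of a set shattered by $V$.
\item A vertex $y$ \emph{splits} $B$ if $y \in N(u) \setminus N(v)$ for some $u, v \in B$.
\end{enumerate}
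\end{defn}

\begin{fact} \label{sauer} \emph{(Sauer \cite{sa}, Shelah \cite{sh})}
If $G$ has VC-dimension at most $d$, there are at most $(|S|+1)^d$ types over any $S \subseteq V$.
\end{fact}

\begin{fact} \label{net} \emph{(Nets)}
For each $d$ there is an integer $L \geq 2$ such that if $G$ has VC-dimension at most $d$, $K \subseteq V$ and $i \geq 1$, then there is $S_i(K) \subseteq K$ such that:
\begin{enumerate}
\item $|S_i(K)| \leq L^i$
\item if $u, v \in V$ have the same type over $S_i(K)$, then $|(N(u) \triangle N(v)) \cap K| \leq \frac12 4^{-i} |K|$.
\end{enumerate}
\end{fact}

\begin{proof}
By Fact \ref{sauer}, the sets $N(u) \triangle N(v)$ have at most $(s+1)^{2d}$ traces on any $s$ points, so they form a family whose VC-dimension $d'$ is bounded in terms of $d$. The theorem of Haussler and Welzl \cite{hw} says that for a family of VC-dimension at most $d'$ and $0 < \gamma \leq \frac12$, some subset of $K$ of size $O_{d'}(\gamma^{-1} \log \gamma^{-1})$ meets every member having more than $\gamma|K|$ points in $K$. Take $\gamma = \frac12 4^{-i}$.
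\end{proof}

\begin{hyp} \label{hyp}
From here through Claim \ref{core}, $G$ is a graph of VC-dimension at most $d$, where $d \geq 1$, with clique number $\omega \geq 2$ and maximum degree $\Delta$. We fix a choice of the sets $S_i(K)$ from Fact \ref{net}.
\end{hyp}

\begin{ntn} \emph{(Reserved symbols)}
Let $\lambda = 2L$ and $\Lambda = \lambda^d(1+\lambda)^d$. These depend only on $d$. Let $h_*$ be the least integer such that $(5/4)^{h_*} > \omega$, so $h_* \leq 5 \log \omega$.
\end{ntn}

\section{A rank for sets of vertices}
\label{s:rank}

Suppose $K$ and $Q$ are cliques, each vertex of $Q$ is adjacent to half of $K$, and few vertices of $K$ split $Q$. Then $Q$ extends to a substantially larger clique. We could prevent all splitting by looking for $Q$ in a single $K$-class, but this may cost a factor $|K|^d$. Instead we will refine by the nets $S_1(K), S_2(K), \dots$, one in each subsequent round. Many cliques are then being approximated at the same time, and the following quantity controls the total cost.

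\begin{defn} \emph{(Weighted shattering)}
For $B \subseteq V$ and $\mu : V \rightarrow [0,\infty)$, let
\[ W_\mu(B) = \sum_{Z \text{ shattered by } B} ~ \prod_{y \in Z} \mu(y). \]
\end{defn}

Thus $W_\mu(B)$ is nondecreasing in both $B$ and $\mu$. A nonempty $B$ shatters $\emptyset$, so $W_\mu(B) \geq 1$, with equality if $\mu = 0$. The first part of the next claim is Pajor's proof \cite{pa} of Fact \ref{sauer}, with weights.

\begin{claim} \label{weights}
Let $B, S \subseteq V$ and $\mu, \nu : V \rightarrow [0,\infty)$.
\begin{enumerate}
\item $\sum_D W_\mu(D) \leq W_{\mu + \one_S}(B)$, where $D$ ranges over the $S$-classes of $B$.
\item If $\sum_y \nu(y) \leq \lambda$, then $W_{\lambda\mu + \nu}(B) \leq \Lambda W_\mu(B)$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) By induction on $|S|$ it is enough to treat $S = \{y\}$. Let $B_1 = B \cap N(y)$ and $B_0 = B \setminus B_1$. Neither shatters a set containing $y$. If one of them shatters $Z$ then so does $B$, and if both do then $B$ also shatters $Z \cup \{y\}$. Under $\mu + \one_S$, each of $Z$ and $Z \cup \{y\}$ has weight at least $\prod_{z \in Z} \mu(z)$. Now sum over $Z$.

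(2) Expand the weight of each shattered set $Z$ as a sum over partitions $Z = Z_1 \cup Z_2$, using $\lambda\mu$ on $Z_1$ and $\nu$ on $Z_2$. Here $B$ shatters $Z_1$, and $|Z_1|, |Z_2| \leq d$. So
\[ W_{\lambda\mu+\nu}(B) \leq \lambda^d W_\mu(B) \sum_{|Z_2| \leq d} ~\prod_{y \in Z_2} \nu(y) \leq \lambda^d W_\mu(B) \sum_{i \leq d} \lambda^i \leq \Lambda W_\mu(B). \qedhere \]
\end{proof}

\begin{defn} \emph{(Histories)}
A \emph{history} is a sequence $\sigma = \langle K_1, \dots, K_j \rangle$ of subsets of $V$, of length $|\sigma| = j$ with $0 \leq j \leq h_*$. The sets $K_i$ may be empty. Let
\[ S(\sigma) = \bigcup_{i=1}^{j} S_i(K_i), \qquad \mu_\sigma = \sum_{i=1}^{j} \sum_{s \geq 1} \lambda^{-s} \one_{S_{i+s}(K_i)}. \]
If $j < h_*$, write $K \cat \sigma$ for $\langle K, K_1, \dots, K_j \rangle$.
\end{defn}

Note that $K_i$ occupies position $i+1$ in $K \cat \sigma$. Informally, $S(\sigma)$ consists of the nets now in use, and $\mu_\sigma$ records the nets still to come, at a discount.

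\begin{claim} \label{amortize}
Let $|\sigma| < h_*$ and $K, B \subseteq V$. Then $\sum_D W_{\mu_{K \cat \sigma}}(D) \leq \Lambda W_{\mu_\sigma}(B)$, where $D$ ranges over the $S(K \cat \sigma)$-classes of $B$.
\end{claim}

\begin{proof}
Let $\nu = \sum_{s \geq 0} \lambda^{-s} \one_{S_{1+s}(K)}$. Its total mass is at most $\sum_{s \geq 0} (2L)^{-s} L^{1+s} = \lambda$. Moreover
\[ \mu_{K \cat \sigma} + \one_{S(K \cat \sigma)} \leq \nu + \sum_{i=1}^{|\sigma|} \sum_{s \geq 0} \lambda^{-s} \one_{S_{i+1+s}(K_i)} = \nu + \lambda \mu_\sigma. \]
Apply the two parts of Claim \ref{weights} in turn.
\end{proof}

\begin{defn} \label{rank} \emph{(Good cliques, the rank $\Phi$)}
Let $\sigma = \langle K_1, \dots, K_j \rangle$ be a history and $\emptyset \neq B \subseteq V$.
\begin{enumerate}
\item A clique $Q$ is \emph{$\sigma$-good} if $|Q| \geq (5/4)^{h_* - j}$ and, for each $1 \leq i \leq j$, at most $4^{-i}|K_i|$ vertices of $K_i$ split $Q$.
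\item $\sigma$ is \emph{admissible for $B$} if all vertices of $B$ have the same type over $S(\sigma)$, and $B$ contains no $\sigma$-good clique.
\item Let $\Phi(B) = \log w(B)$, where
\[ w(B) = \min \left\{ (2\Lambda)^{h_* - |\sigma|} \, W_{\mu_\sigma}(B) : \sigma \text{ is admissible for } B \right\}. \]
\end{enumerate}
\end{defn}

\begin{obs} \label{basic}
$\Phi$ is well defined, and if $\emptyset \neq B' \subseteq B$ then
\[ 0 \leq \Phi(B') \leq \Phi(B) \leq 5 \log(2\Lambda) \log \omega. \]
Every admissible history has length less than $h_*$.
\end{obs}

\begin{proof}
There are finitely many histories. The empty one is admissible for every $B$ by the choice of $h_*$, which gives the upper bound. A history admissible for $B$ is admissible for $B'$. Finally, if $|\sigma| = h_*$ then any single vertex is a $\sigma$-good clique.
\end{proof}

\begin{claim} \emph{(The rank drops)} \label{crucial}
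Let $X, Y \subseteq V$ be nonempty, and suppose each vertex of $X$ has at least $\frac34|Y|$ neighbors in $Y$. Then there is a nonempty set $D$, contained in $X$ or in $Y$, such that $t := \Phi(X \cup Y) - \Phi(D)$ satisfies
\[ t \geq 1 \qquad \text{and} \qquad |D| \geq 2^{-t} \min(|X|, |Y|). \]
\end{claim}

\begin{proof}
Let $B = X \cup Y$, and let $\sigma = \langle K_1, \dots, K_j \rangle$ attain the minimum in $w(B)$. Let $h = h_* - j \geq 1$. We first find $K \subseteq V$, and a set $Z$ contained in $X$ or in $Y$, such that
\begin{equation} \label{e:z}
|Z| \geq \tfrac12 \min(|X|,|Y|) \text{ and $Z$ contains no $(K \cat \sigma)$-good clique.}
\end{equation}

\step{Case 1: $X$ contains no $(\emptyset \cat \sigma)$-good clique.} Take $K = \emptyset$ and $Z = X$.

\step{Case 2: some clique $K \subseteq X$ is $(\emptyset \cat \sigma)$-good.} Let $Z$ be the set of vertices of $Y$ with at least $|K|/2$ neighbors in $K$. At most a quarter of the pairs in $K \times Y$ are nonadjacent, so $|Z| \geq |Y|/2$.

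Suppose $Q \subseteq Z$ is a $(K \cat \sigma)$-good clique. Fix $u \in K$ and $v \in Q$. Let $K'$ be the set of vertices of $K$ adjacent to all of $Q$. As $v$ has at least $|K|/2$ neighbors in $K$, and at most $|K|/4$ vertices of $K$ split $Q$, we have $|K'| \geq |K|/4$. The sets $Q$ and $K'$ are disjoint, so $Q \cup K'$ is a clique of size at least $(1 + \frac14)(5/4)^{h-1} = (5/4)^h$.

A vertex which splits $Q \cup K'$ must split $Q$, or split $K$, or belong to $N(u) \triangle N(v)$. Since $\sigma$ is admissible for $B$, the vertices $u$ and $v$ have the same type over $S_i(K_i)$ for each $i \leq j$. So the number of vertices of $K_i$ which split $Q \cup K'$ is at most
\[ \left( 4^{-(i+1)} + 4^{-(i+1)} + \tfrac12 4^{-i} \right) |K_i| = 4^{-i}|K_i|. \]
Thus $B$ contains a $\sigma$-good clique, a contradiction. This proves (\ref{e:z}).

\medskip
By (\ref{e:z}), $K \cat \sigma$ is admissible for each $S(K \cat \sigma)$-class $D$ of $Z$. Summing over these classes and using Claim \ref{amortize},
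\[ \sum_D w(D) \leq (2\Lambda)^{h-1} \Lambda \, W_{\mu_\sigma}(Z) \leq \frac{w(B)}{2}. \]
Hence some class $D$ has $w(D)/w(B) \leq |D|/(2|Z|)$. The left side is $2^{-t}$. The right side is at most $\frac12$, and at most $|D|/\min(|X|,|Y|)$.
\end{proof}

\section{A partition with private neighbors}
\label{s:pendant}

Claim \ref{crucial} makes progress in a dense graph. In a sparse graph neighborhoods are small, and we will count this as progress too, at a much lower rate.

\begin{hyp} \label{hyp2}
In this section and in Claim \ref{core}, we fix an integer $a_* \geq 4$, and let $\theta = (\log a_*)/a_*$ and $M = 2^{a_*+1}\Delta$. For nonempty $B \subseteq V$ let
\[ \Psi(B) = a_* \Phi(B) + \theta \log \min(|B|, M). \]
Like $\Phi$, the function $\Psi$ is nonnegative and nondecreasing.
\end{hyp}

The proof of the next claim begins with a standard regularization of degrees, compare Lemma 2 of \cite{bb}. It is arranged so that the loss depends only on how far the degrees fall.

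\begin{claim} \label{local}
Let $c_1 = 6 + d \log \lambda$. Suppose $P_0, P_1 \subseteq V$ are disjoint sets of size $m \geq 1$ joined by a perfect matching. Then there are an integer $s \geq 1$, an index $e \in \{0,1\}$, and sets $X \subseteq P_{1-e}$, $Y \subseteq P_e$ such that:
\begin{enumerate}
\item[(a)] each vertex of $Y$ has exactly one neighbor in $X$
\item[(b)] $|Y| \geq 2^{-c_1 s} m$
\item[(c)] $\Psi(N(x) \cap Y) \leq \Psi(P_0 \cup P_1) - s$ for each $x \in X$ which has a neighbor in $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix the matching. Let $m_* = \min(2m, M)$, and for integers $a \geq 1$ let $\Delta_a = 2^{-a} m_*$.

\step{Step 1: Choosing a scale.}
Given a subset of the matching, call the bipartite graph of all $P_0$--$P_1$ edges of $G$ among its endpoints its \emph{span}. Let $m_a$ be the largest size of a subset whose span has all degrees at most $\Delta_a$. Then $m_1 = m$, since $\min(m,\Delta) \leq m_*/2$, while $m_a = 0$ once $\Delta_a < 1$. As $\sum_{a \geq 1} 1/(2a^2) < 1$, we may fix $a$ with
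\[ m_a - m_{a+1} \geq \frac{m}{2a^2}. \]
Let $H$ be the span of a subset attaining $m_a$. It has an edge, so $\Delta_a \geq 1$. Call a vertex \emph{heavy} if its degree in $H$ exceeds $\Delta_a/2$. At most $m_{a+1}$ matching edges of $H$ have no heavy end, so there are at least $m/(2a^2)$ heavy vertices. By symmetry, assume that the set $Y_*$ of heavy vertices in $P_1$ has size at least $m/(4a^2)$.

\step{Step 2: The case $a > a_*$.}
Put each vertex of $H$ lying in $P_0$ into $X$ independently with probability $\rho = 1/(2\Delta_a)$. If $y \in Y_*$ has degree $g$ in $H$, then $\frac14 < g\rho \leq \frac12$. So $y$ has exactly one neighbor in $X$ with probability
\[ g\rho(1-\rho)^{g-1} \geq g\rho(1 - g\rho) \geq \tfrac18. \]
Thus for some $X$ the set $Y$ of such $y$ has size at least $m/(32a^2)$. Let $s = \lfloor \theta a \rfloor$. Each set $N(x) \cap Y$ has size at most $2^{-a} m_*$, which gives (c). Since $(\log x)/x$ decreases for $x \geq 4$, we have $\theta a \geq \log a$. Hence $s \geq 2$ and $32a^2 \leq 2^{2s+7} \leq 2^{6s}$, which gives (b).

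\step{Step 3: The case $a \leq a_*$.}
If $m_*$ were equal to $M$, we would have $\Delta_{a+1} \geq \Delta$ and so $m_{a+1} = m$, contrary to the choice of $a$. So $m_* = 2m$, and each vertex of $Y_*$ has more than $2^{-a}m$ neighbors in $P_0$.

By Fact \ref{sauer} there are at most $(L^a+1)^d \leq \lambda^{ad}$ types over $S_a(P_0)$. Let $X'$ be a largest $S_a(P_0)$-class of $Y_*$, fix $u \in X'$, and let $Y' = N(u) \cap P_0$. Then
\[ \min(|X'|, |Y'|) \geq \frac{m}{4a^2 \lambda^{ad}}. \]
By Fact \ref{net}, each vertex of $X'$ is nonadjacent to at most $\frac12 4^{-a} m \leq \frac14|Y'|$ vertices of $Y'$. Let $D$ and $t \geq 1$ be given by Claim \ref{crucial} for the pair $X', Y'$.

If $D \subseteq Y'$, let $X = \{u\}$ and $Y = D$. If $D \subseteq X'$, then by averaging some $x \in Y'$ has at least $\frac34|D|$ neighbors in $D$; let $X = \{x\}$ and $Y = N(x) \cap D$. Either way (a) holds, and (c) holds with $s = \lfloor a_* t \rfloor$. As $s \geq \max(a_*, t)$,
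\[ \log \frac{m}{|Y|} \leq 3 + t + 2\log a + ad \log \lambda \leq c_1 s, \]
which is (b).
\end{proof}

In the induction we will need to disregard edges which lie inside the pieces of earlier partitions. We set up the language for this.

\begin{defn} \label{frames} \emph{(Frames)}
An \emph{$r$-frame} is a pair $(U, \EE)$, where $\emptyset \neq U \subseteq V$ and $\EE$ is a list of $r \geq 0$ equivalence relations on $U$. Nonempty subsets of $U$ become $r$-frames by restriction.
\begin{enumerate}
\item Two distinct vertices of $U$ are \emph{separated} if no member of $\EE$ relates them. An edge of $G[U]$ is \emph{live} if its ends are separated.
\item The frame has \emph{level at most $\psi$} if $\Psi(P) \leq \psi$ for every component $P$ of the graph of live edges on $U$.
\item The frame \emph{omits} a graph $T$ if $G[U]$ has no induced copy of $T$ whose vertices are pairwise separated.
\item A partition of a nonempty $U' \subseteq U$ is \emph{pendant} in the frame if for each piece $D$ there is $x_D \in U \setminus U'$, separated from every vertex of $U'$, with $N(x_D) \cap U' = D$.
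\end{enumerate}
\end{defn}

A pendant partition remains pendant when the frame is enlarged, or when one of the relations is forgotten.

\begin{concl} \label{round}
Let $(U,\EE)$ be an $r$-frame of level at most $\psi$, and let $c_2 = c_1 + 2r + 6$. Then one of the following holds.
\begin{enumerate}
\item[(A)] Some $U' \subseteq U$ with $|U'| \geq |U|/2$ contains no live edge.
\item[(B)] For some integer $s \geq 1$, some $U' \subseteq U$ with $|U'| \geq 2^{-c_2 s}|U|$ has a pendant partition in which each piece has $\Psi \leq \psi - s$.
\end{enumerate}
\end{concl}

\begin{proof}
Take a maximal matching of live edges. The uncovered vertices span no live edge, so if (A) fails the matching has at least $|U|/4$ edges.

Consider the $r$ relations of $\EE$ together with equality. Assign to each class of each relation an independent, uniformly random bit. Say that a vertex has color $e \in \{0,1\}$ if all $r+1$ of its classes receive the bit $e$. A live edge has one end of each color with probability $2 \cdot 4^{-r-1}$. So we may fix the bits so that this happens for $m \geq 4^{-r-2}|U|$ edges of the matching. Let $U_e$ be the set of their ends of color $e$. Every vertex of $U_0$ is separated from every vertex of $U_1$. In particular, all edges of $G$ between $U_0$ and $U_1$ are live.

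For each component $P$ of the live graph which meets $U_0$, the sets $P \cap U_0$ and $P \cap U_1$ are joined by a perfect matching, say of size $m_P$. Let $s_P, e_P, X_P, Y_P$ be given by Claim \ref{local}. Since $\sum_P m_P = m$, there are $s \geq 1$ and $e \in \{0,1\}$ such that the components with $(s_P,e_P) = (s,e)$ have $\sum m_P \geq 2^{-s-1}m$. Let $U'$ be the union of their sets $Y_P$. Then
\[ |U'| \geq 2^{-c_1 s} \, 2^{-s-1} \, 4^{-r-2} |U| \geq 2^{-c_2 s}|U|. \]
For each of these components and each $x \in X_P$, we have $x \in U_{1-e}$ and $U' \subseteq U_e$. So $x$ is separated from all of $U'$, and $N(x) \cap U' = N(x) \cap Y_P$. By (a) and (c) of Claim \ref{local}, the nonempty sets of this form are the partition required in (B).
\end{proof}

\section{Coloring forest-free graphs}
\label{s:main}

We now bring in the excluded tree. Its only use is the following.

\begin{obs} \label{leaf}
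Let $T$ be a tree with at least three vertices, and let $T'$ be obtained by deleting a leaf. Suppose $(U,\EE)$ omits $T$, and $E$ is the equivalence relation of a pendant partition of $U' \subseteq U$. Then the frame on $U'$ with the relations of $\EE$ and $E$ omits $T'$.
\end{obs}

\begin{proof}
Otherwise there is an induced copy of $T'$ in $U'$ whose vertices are pairwise separated by $\EE$ and lie in distinct pieces. Let $D$ be the piece containing the vertex to which the leaf should be attached. Then $x_D$ is adjacent to that vertex and to no other in the copy, and is separated from all of them. So $(U,\EE)$ does not omit $T$.
\end{proof}

Given a pendant partition whose pieces have rank lower by $s$, we would like to remove the live edges between pieces at a cost of $2^{O(s)}$. The inductive hypothesis for $T'$ will either do this or supply a different pendant partition, in which the rank has dropped by at least $2s$. So we begin with a partition for which $s$ is as large as we can afford.

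\begin{claim} \label{core}
For all $k \geq 2$ and $r \geq 0$ there is $c = c(k,r,d) \geq 1$, not depending on $G$ or $a_*$, with the following property. Let $T$ be a tree with $k$ vertices, let $(U,\EE)$ be an $r$-frame of level at most $\psi$ which omits $T$, and let $p \geq 1$ be an integer. Then one of the following holds.
\begin{enumerate}
\item[(A)] Some $U' \subseteq U$ with $|U'| \geq 2^{-cp}|U|$ contains no live edge.
\item[(B)] For some integer $s \geq p$, some $U' \subseteq U$ with $|U'| \geq 2^{-cs}|U|$ has a pendant partition in which each piece has $\Psi \leq \psi - s$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $k$, for all $r$ at once. If $k = 2$ there are no live edges, so (A) holds with $c = 1$. Let $k \geq 3$, let $c_2$ be as in Conclusion \ref{round}, and put
\[ c' = c(k-1, r+1, d), \qquad b = \max(c_2, 2c'), \qquad c = b + 2c'. \]
For this $c$ we use a second induction, on $p$.

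\step{Step 1: An extremal partition.}
Call an integer $s \geq 1$ \emph{attainable} if some $U_1 \subseteq U$ with $|U_1| \geq 2^{-bs}|U|$ has a pendant partition in which each piece has $\Psi \leq \psi - s$. By Conclusion \ref{round}, either (A) holds or some $s$ is attainable. Since $\Psi \geq 0$, every attainable $s$ is at most $\psi$. Let $s$ be the largest, with witness $U_1$, and let $E$ be the equivalence relation of the partition. If $s \geq p$ then (B) holds. So assume $s < p$.

\step{Step 2: Removing the edges between pieces.}
Consider the $(r+1)$-frame on $U_1$ given by $\EE$ and $E$. It omits a tree with $k-1$ vertices, by Observation \ref{leaf}. Its live edges are live in $(U,\EE)$, so it has level at most $\psi$. Apply the inductive hypothesis on $k$ to this frame, with $2s$ in place of $p$.

Outcome (B) would give $s' \geq 2s$ and a partition, pendant also in $(U,\EE)$, with all pieces having $\Psi \leq \psi - s'$, of a set of size at least
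\[ 2^{-c's'}|U_1| \geq 2^{-c's' - bs}|U| \geq 2^{-bs'}|U|. \]
Then $s'$ would be attainable, contrary to the choice of $s$. So outcome (A) holds: there is $U_2 \subseteq U_1$ with
\[ |U_2| \geq 2^{-2c's}|U_1| \geq 2^{-cs}|U| \]
such that every edge of $G[U_2]$ which is live for $\EE$ lies inside a class of $E$. Consequently the $r$-frame $(U_2, \EE)$ has level at most $\psi - s$.

\step{Step 3: Continuing at the lower level.}
The frame $(U_2,\EE)$ omits $T$, and $1 \leq p - s < p$. Apply the inductive hypothesis on $p$ to it, with $\psi - s$ and $p - s$. Outcome (A) gives a set with no live edge, of size at least $2^{-c(p-s)}|U_2| \geq 2^{-cp}|U|$. Outcome (B) gives $s'' \geq p - s$ and a pendant partition of a set of size at least $2^{-c(s+s'')}|U|$, with all pieces having $\Psi \leq \psi - (s + s'')$. These are (A) and (B) for $(U,\EE)$, respectively.
\end{proof}

We can now prove the theorem stated in the abstract.

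\begin{theorem} \label{main}
For every forest $F$ and $d \geq 1$ there is $C = C(F,d)$ such that the following holds. Let $0 < \epsilon \leq \frac12$ and $\kappa = \frac{C}{\epsilon}\log\frac{1}{\epsilon}$. If $G$ is an $F$-free graph of VC-dimension at most $d$, with $n$ vertices, maximum degree $\Delta \geq 1$ and clique number $\omega$, then:
\begin{enumerate}
\item $G$ has an independent set of size at least $n/(\omega^{\kappa}\Delta^{\epsilon})$
\item $\chi(G) \leq \omega^{\kappa} n^{\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a tree $T$ with $k \geq 2$ vertices which has $F$ as an induced subgraph, so $G$ is $T$-free. Let $c = c(k,0,d)$ be from Claim \ref{core}. As $\Delta \geq 1$, we have $\omega \geq 2$.

\step{Step 0: Fixing $a_*$.}
Let $a_* = \lceil \frac{C_0}{\epsilon} \log \frac1\epsilon \rceil$, where $C_0 \geq 4$. Then $\log a_* \leq (3 + \log C_0)\log\frac1\epsilon$, so $\theta \leq \epsilon(3 + \log C_0)/C_0$. Choose $C_0$, depending only on $c$, so that $(c+1)\theta \leq \epsilon$.

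\step{Step 1: The independent set.}
View $V$ as a $0$-frame. All edges are live, the frame omits $T$, and it has level at most $\psi := \Psi(V)$. Apply Claim \ref{core} with $p = \lfloor \psi \rfloor + 1$. Outcome (B) would produce a piece with $\Psi < 0$, so $\alpha(G) \geq 2^{-c(\psi+1)} n$. By Observation \ref{basic},
\[ \psi + 1 \leq 5 a_* \log(2\Lambda) \log \omega + \theta(a_* + 1) + 1 + \theta \log \Delta. \]
Since $\theta(a_*+1) + 1 \leq a_* \leq a_* \log \omega$, putting $C_1 = c(5\log(2\Lambda) + 1)$ we obtain
\begin{equation} \label{e:alpha}
\alpha(G) \geq \frac{n}{\omega^{C_1 a_*} \Delta^{c\theta}}.
\end{equation}

\step{Step 2: The coloring.}
Let $R = \omega^{C_1 a_*} n^{c\theta}$. The bound (\ref{e:alpha}) applies to each induced subgraph which has an edge, so every induced subgraph has an independent set containing at least a fraction $1/R$ of its vertices. Removing such sets repeatedly gives $\chi(G) \leq R(1 + \ln n)$. Also
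\[ 1 + \ln n \leq a_* n^{1/a_*} \leq \omega^{a_*} n^{\theta}. \]
So $\chi(G) \leq \omega^{(C_1+1)a_*} n^{(c+1)\theta}$. By Step 0, both (1) and (2) hold with $C = 2C_0(C_1+1)$.
\end{proof}

\begin{cor} \label{char}
The following are equivalent for a graph $F$.
\begin{enumerate}
\item $F$ is a forest.
\item For all $d$ and $\epsilon > 0$ there is $\delta > 0$ such that every $n$-vertex $F$-free graph of VC-dimension at most $d$ has a clique of size at least $n^\delta$ or an independent set of size at least $n^{1-\epsilon}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) implies (2): We may assume $d \geq 1$, $\epsilon \leq 1$, and that $G$ has an edge. Let $\kappa$ be given by Theorem \ref{main} for $\epsilon/2$, so $\alpha(G) \geq n^{1-\epsilon/2}/\omega^\kappa$. If $\alpha(G) < n^{1-\epsilon}$, then $\omega > n^{\epsilon/(2\kappa)}$.

(2) implies (1): Suppose $F$ has a cycle, and let $g = \max(|V(F)|, 4)$. By Erd\H{o}s \cite{er}, there are $\gamma > 0$ and arbitrarily large $n$-vertex graphs of girth greater than $g$ with $\alpha < n^{1-\gamma}$. They are $F$-free and triangle-free. They have VC-dimension at most $2$, since shattering three vertices requires a four-cycle. So (2) fails for $d = 2$ and $\epsilon = \gamma$.
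\end{proof}

\begin{disc}
The factors $\Delta^\epsilon$ and $n^\epsilon$ in Theorem \ref{main} originate in Step 2 of Claim \ref{local}. There we lose a factor of order $a^2$ in order to find private neighbors, and the pieces become smaller but $\Phi$ need not drop. If that loss could be charged to $\Phi$, the same induction would give $\alpha(G) \geq n/\omega^{O(1)}$. To reach Conjecture \ref{pgs} in bounded VC-dimension one would also have to avoid the factor $1 + \ln n$ in the greedy coloring. We leave both problems open.
\end{disc}

\end{document}
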